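\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xfam}{\mathscr{X}}
\newcommand{\scat}{\mathfrak{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tf}{\vartheta}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
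\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Positivity for quantized families of cluster Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheung, Fr\'ias-Medina and Magee quantized the family of cluster Poisson varieties with principal coefficients, and found a quantum theta function of skew-symmetrizable type with a negative coefficient.
We show that, in any rank, the theta functions on their family have positive expansions and positive structure constants when the denominator of the Poisson form is a prime power.
Every regular classical theta function then lifts to a global function on the quantum family.
For every other denominator we give a counter-example to positivity.
Under the same prime power hypothesis we prove the positivity conjecture for Berenstein-Zelevinsky quantum cluster variables.
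Finally, we give a divisibility condition that is necessary for positivity of the quantum theta basis of an $\cA$-variety, and show that it is sufficient when the form is integral.
\end{abstract}

\section{Introduction}

A pair of cluster varieties $(\cA,\cX)$ is built from a lattice $N$ with basis $(e_i)_{i\in I}$, a skew form $\{\cdot,\cdot\}:N\times N\to\Q$, and positive integers $d_i$ with greatest common divisor $1$, such that $\epsilon_{ij}=\{e_i,e_j\}d_j$ is an integer matrix.
Both varieties have quantizations, due to Berenstein and Zelevinsky for $\cA$ (\cite{BZ}) and to Fock and Goncharov for $\cX$ (\cite{FG}).
The main result of \cite{CFM} extends the latter to the family $\Xfam$ of \cite{BFMN}, whose base has coordinate ring $R=\C[t_i:i\in I]$.
The quantum family $\Xfam_q$ is constructed chart by chart, which leaves open what its global functions are and how they multiply.

Classically, global functions come from theta functions, whose Laurent coefficients and structure constants are non-negative (\cite{GHKK}).
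When all $d_i$ equal $1$, this positivity survives quantization.
Davison proved it for cluster variables (\cite{Dav}), and Davison and Mandel for theta functions (\cite{DMa}).
For general $d_i$ it can fail.
Following an example of \cite{LLRZ}, the paper \cite{CFM} exhibits a quantum theta function on $\cA$ with a coefficient $v^{-2}-1+v^2$ for $(d_1,d_2)=(2,3)$, and Nakanishi found a class of non-positive quantum scattering diagrams (\cite{Nak22}).

The positive results that we know of for general $d_i$ restrict the rank or the mutation type.
Quantum cluster variables are positive in rank two (\cite{Rup}) and for unpunctured orbifolds (\cite{Hua}).
Tang recently proved positivity of rank two quantum greedy elements when one $d_i$ divides the other (\cite{Tan2}).
Tang also deduced positivity of rank three quantum cluster variables from an announced theorem on the mutation-acyclic case (\cite{Tan3}).

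In this paper we allow any rank and any mutation type, and impose an arithmetic condition instead:
\begin{equation}\tag{P}\label{eq:P}
\{N,N\}\subset\Z[1/p]\quad\text{for some prime }p.
\end{equation}
Since $\gcd(d_i,d_j)\{e_i,e_j\}\in\Z$, condition \eqref{eq:P} holds whenever at most one prime divides two or more of the $d_i$.
So it covers all pairwise coprime $d_i$.
It also covers $d_i\in\{1,2,4\}$ and $d_i\in\{1,3\}$, and hence the cluster structures on double Bruhat cells and on moduli spaces of local systems for every simple group.

Put $d=\lcm(d_i)$ and $v=q^{1/d}$.
We count $1$ as a prime power, and $\N$ includes $0$.

\begin{theorem}[Theorem~\ref{thm:family}, Corollary~\ref{cor:sharp}]
Assume \eqref{eq:P}.
The theta functions of $\Xfam_q$ have coefficients in $\N[v^{\pm1}][\bt]$ in every cluster chart, and their structure constants lie in $\N[v^{\pm1}][\bt]$.
Those with regular classical limit are global functions on $\Xfam_q$, and they form a basis of an $R[v^{\pm1}]$-algebra.
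Conversely, for each positive integer $\delta$ that is not a prime power, positivity fails for some rank three data whose form has denominator $\delta$.
\end{theorem}

The same hypothesis gives the quantum positivity conjecture for cluster variables.

\begin{theorem}[Theorem~\ref{thm:Laurent}]
Suppose that the principal part of the exchange matrix of a Berenstein-Zelevinsky quantum cluster algebra is connected and satisfies \eqref{eq:P}.
Then every quantum cluster monomial has coefficients in $\N[q_{\mathrm{BZ}}^{\pm1/2}]$ in every cluster.
\end{theorem}

The example of \cite{CFM} satisfies \eqref{eq:P}, so the full theta basis of $\cA$ needs more.
We call it \emph{positive} if, for every initial seed, all its expansions and structure constants have coefficients in $\N[v^{\pm1}]$.

\begin{theorem}[Theorem~\ref{thm:prime}, Proposition~\ref{prop:integral}, Corollary~\ref{cor:sharp}]\label{thm:introA}
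Let $\epsilon$ be connected.
\begin{enumerate}
\item If $d$ is a prime power, then the quantum theta basis of $\cA$ is positive. For any other value of $d$ there is a counter-example.
\item If this basis is positive, then the $d_i$ are totally ordered by divisibility.
\item If $\{N,N\}\subset\Z$, then the converse of (2) holds.
\end{enumerate}
\end{theorem}

Two questions are not settled here.
We do not know whether quantum cluster variables are positive without \eqref{eq:P}.
We also expect, but have not proved, that the converse of Theorem~\ref{thm:introA}(2) always holds.

Our strategy is that of \cite{GHKK} and \cite{DMa}: we find a class of positive wall functions that is preserved by scattering.
The local ingredients are closest to those of \cite{Tan2}.
There a quantum dilogarithm is split into factors as in \cite{Nak22}, Schur positivity is deduced from the PBW theorem of \cite{DMe}, and the factors are recombined.
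We extend this calculation to both kinds of dilogarithm that scattering creates, so that it can be iterated.
The iteration continues indefinitely because the divisors of a prime power are totally ordered.
To pass from prime power $d$ to \eqref{eq:P}, we split the directions of the seed and use the resulting permutation symmetry.

\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes conventions and lists the standard facts that we use.
In Section~\ref{sec:walls} we compute the scattering of two walls and deduce positivity when $d$ is a prime power.
Section~\ref{sec:family} treats the family $\Xfam_q$, and Section~\ref{sec:BZ} treats the Berenstein-Zelevinsky quantization.
The counter-examples are in Section~\ref{sec:negative}.

\section{Background}\label{sec:background}

\subsection{Quantum tori and dilogarithms}

We keep the data of the introduction, with all directions in $I$ unfrozen.
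Frozen variables for $\cA$ are added in Section~\ref{sec:mut}.
Let $N^\circ$ be spanned by the $d_ie_i$, and let $M^\circ\subset M_\R=\mathrm{Hom}(N,\R)$ be its dual lattice, with basis $f_i=e_i^*/d_i$.
Let $N^+$ be the set of non-zero $n=\sum n_ie_i$ with all $n_i\in\N$, and put $\deg n=\sum n_i$.

Extend the form to $\Nt=N\oplus M^\circ$ by $\{m,n\}=\langle n,m\rangle$ and $\{m,m'\}=0$.
For $u\in\Nt$ put $\pi(u)=\{u,\cdot\}|_N\in M^\circ$.
In particular $\{\Nt,N^\circ\}\subset\Z$.
We work in the quantum torus over $\Q(v)$ with
\[
X^uX^{u'}=q^{\{u,u'\}}X^{u+u'}\qquad(u,u'\in\Nt),
\]
completed in the direction of $N^+$.
A series is \emph{positive} if its coefficients lie in $\N[v^{\pm1}]$.

For $r\mid d$ and $\sigma=\pm1$, the \emph{dilogarithm of level $r$} is
\[
E^\sigma_r(x)=\prod_{l\geq1}\bigl(1+\sigma q^{(2l-1)/r}x\bigr)^\sigma\in\Q(v)[[x]].
\]
We omit $\sigma$ when it is $1$, so $E_r=\mathbf{\Psi}_{q^{1/r}}^{-1}$ in the notation of \cite{CFM}.
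If $\chi=\sum_jw_j$ is a sum of monomials, repetitions allowed, we write $E_r^\sigma[\chi x]=\prod_jE_r^\sigma(w_jx)$.
Likewise $s_\lambda[\chi]$ is the Schur function $s_\lambda$ evaluated at the $w_j$.

Let $[\ell]_z=z^{1-\ell}+z^{3-\ell}+\dots+z^{\ell-1}$.
Regrouping factors gives the fission and fusion rule of \cite{Nak22}:
\begin{equation}\label{eq:fusion}
E^\sigma_{\ell r}(x)=E^\sigma_r\bigl[\,[\ell]_z\,x\bigr],\qquad z=q^{1/(\ell r)}.
\end{equation}
If $x=v^cX^n$ and $a=r\{u,n\}$ is an integer of sign $\varepsilon$, then telescoping gives
\begin{equation}\label{eq:action}
E^\sigma_r(x)^{\varepsilon}\,X^u\,E^\sigma_r(x)^{-\varepsilon}
=\prod_{l=1}^{|a|}\bigl(1+\sigma q^{\varepsilon(2l-1)/r}x\bigr)^\sigma X^u .
\end{equation}
This series is positive for both values of $\sigma$.

\subsection{Scattering diagrams and theta functions}

A \emph{wall} consists of a rational polyhedral cone $\mathfrak d\subset n^\perp$ of codimension one in $M_\R$, with $n\in N^+$ primitive, and a power series $g$ in $X^n$ with constant term $1$.
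It is \emph{incoming} if $\pi(n)\in\mathfrak d$, and \emph{outgoing} otherwise.
A path that crosses it from the side where $n$ is positive picks up $g$, and a path in the other direction picks up $g^{-1}$.
Later factors are written on the left.

Up to equivalence, there is a unique consistent scattering diagram $\scat$ made of the initial walls $(e_i^\perp,E_{d_i}(X^{e_i}))$ and outgoing walls.
It is finite modulo each degree, and its limit at $v=1$ is the cluster scattering diagram of \cite{GHKK}.
See \cite{KS} and \cite[Sections~2.2 and 2.4]{CFM}.
We write $\fp_{Q,Q'}$ for the path-ordered product from $Q$ to $Q'$.
A point $\theta\in n^\perp$ is \emph{general} if $\theta^\perp\cap N=\Z n$.
For such $\theta$, let $g_\theta$ be the product of the functions on all walls through $\theta$.

A \emph{broken line} for $u\in\Nt$ is a piecewise linear path $(-\infty,0]\to M_\R$ ending at a generic point $Q$.
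Each segment has a label $cX^{u'}$ and velocity $-\pi(u')$, and the first label is $X^u$.
At a bend $\theta\in n^\perp$, the next label is a term of $g_\theta^\varepsilon\,cX^{u'}g_\theta^{-\varepsilon}$, where $\varepsilon=\sgn\{u',n\}$.
The theta function $\tf_{u,Q}$ is the sum of the final labels of these broken lines.
We use the following facts from \cite[Section~2]{Man}; see also \cite[Section~3]{DMa}.
\begin{itemize}
\item[(T1)] $\tf_{u,Q'}=\fp_{Q,Q'}\,\tf_{u,Q}\,\fp_{Q,Q'}^{-1}$.
\item[(T2)] The $\tf_u$ form a topological basis. The coefficient of $\tf_u$ in $\tf_{u_1}\tf_{u_2}$ equals the coefficient of $X^u$ in $\tf_{u_1,Q}\tf_{u_2,Q}$, for generic $Q$ sufficiently close to $\pi(u)$.
\end{itemize}
Let $Q_+$ be a generic point on which all $e_i$ are positive. Then
\begin{equation}\label{eq:initial}
\tf_{f_i,Q_+}=X^{f_i}.
\end{equation}
Indeed, let a broken line $\gamma$ have exponent $f_i+n(t)$ at time $t$.
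As in \cite[Proposition~3.8]{GHKK}, the function $\langle n(t),\gamma(t)\rangle$ is continuous, non-increasing and initially zero.
So a line that has bent cannot end at $Q_+$.

\subsection{Quantum mutation}\label{sec:mut}

The $\mathbf c$-vectors start as $c_i=e_i$.
They are sign coherent, so $|c_k|:=\varepsilon c_k\in N^+$ for some sign $\varepsilon$.
Mutation in direction $k$ replaces them by
\begin{equation}\label{eq:cvec}
c_k'=-c_k,\qquad c_i'=c_i+\bigl[\varepsilon d_k\{c_i,c_k\}\bigr]_+c_k\quad(i\neq k).
\end{equation}
The $d_ic_i$ always form a basis of $N^\circ$.
The cone $\cG$ on which all $c_i$ are non-negative is a chamber of the classical scattering diagram.
Its facet in $c_k^\perp$ acts by $X^u\mapsto X^u(1+X^{|c_k|})^{d_k\{u,|c_k|\}}$.
See \cite[Construction~1.30, Lemma~2.10 and Section~5]{GHKK}.

For a mutation sequence ending at $\cG$, let $\fq$ be the product of the factors $E_{d_k}(X^{|c_k|})^\varepsilon$, one for each step, with later steps on the left.
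The quantum $\cX$-torus of $\cG$ has monomials
\begin{equation}\label{eq:chart}
X^n_\cG=\fq^{-1}X^n\fq,\qquad X_{i;\cG}=X^{c_i}_\cG .
\end{equation}
This is the usual signed form of the mutation of \cite{FG}; compare \cite{KN}.
A step with $\varepsilon=1$ is the definition of mutation.
A step with $\varepsilon=-1$ agrees with it because, by \eqref{eq:action}, conjugating by $E_{d_k}(X^{-c_k})$ and by $E_{d_k}(X^{c_k})$ sends $X^u$ to $X^{u+d_k\{u,c_k\}c_k}$.

Now take a Berenstein-Zelevinsky compatible pair with connected principal part $\epsilon^T$ and any number of frozen variables.
Its diagonal matrix has entries $\kappa d/d_i$ for a positive integer $\kappa$.
Set $v=q_{\mathrm{BZ}}^{-\kappa/2}$.
Then $X^n\mapsto A^{p^*(n)}$ defines a homomorphism $p^*$, as in \cite[Section~4]{CFM}.
Moreover $A^m$ commutes past $A^{p^*(n)}$ exactly as $X^{\bar m}$ commutes past $X^n$, where $\bar m\in M^\circ$ is the unfrozen part of $m$.
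If $\tf_{\bar m,Q}=FX^{\bar m}$, the corresponding theta function of $\cA$ is therefore $p^*(F)A^m$.
So positivity for $\cA$ can be studied on $\Nt$.

By \eqref{eq:action}, the exchange relations are also given by the conjugation \eqref{eq:chart}.
Hence the expansion of the initial variable $A_i$ in the cluster of $\cG$ is $p^*(F_i)A_i$, up to a change of basis of the exponent lattice, where
\begin{equation}\label{eq:F}
F_i=\fq\,X^{f_i}\,\fq^{-1}X^{-f_i}.
\end{equation}

\section{Positivity of quantum scattering diagrams}\label{sec:walls}

\subsection{The scattering of two walls}

The next proposition extends a theorem of \cite[Section~4]{Tan2}, which is the case $\sigma=\sigma'=1$ with a single variable $\mathbf y$.
As there, the key is that the PBW isomorphism of \cite{DMe} commutes with relabeling the vertices of a quiver.

\begin{prop}\label{prop:two}
Let $n,n'\in N^+$, and suppose that $k=r\{n',n\}$ is a positive integer.
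Let $\mathbf x$ and $\mathbf y$ be finite sums of central variables, and put $z=q^{1/r}$.
For all signs $\sigma,\sigma'$ we have
\[
E^\sigma_r[\mathbf xX^n]\,E^{\sigma'}_r[\mathbf yX^{n'}]
=E^{\sigma'}_r[\mathbf yX^{n'}]\Bigl(\prod_{a,b\geq1}E_r^{\sigma(a,b)}\bigl[\Omega_{a,b}X^{an+bn'}\bigr]\Bigr)E^\sigma_r[\mathbf xX^n].
\]
Here $a/b$ increases from left to right, $\sigma(a,b)=\pm1$, and
\[
\Omega_{a,b}=\sum_{|\lambda|=a,\ |\mu|=b}c_{\lambda\mu}(z)\,s_\lambda[\mathbf x]\,s_\mu[\mathbf y],\qquad c_{\lambda\mu}\in\N[z^{\pm1}].
\]
\end{prop}

\begin{proof}
Let $S=A\sqcup B$ be a finite set with $|A|=a$ and $|B|=b$.
Consider the quiver on $S$ with $k$ arrows from each element of $A$ to each element of $B$.
Let $V_S$ be the space of its representations of dimension one at every vertex, with the action of $T=(\C^*)^S$.
Define semistability by the slope $a/(a+b)$.
Put
\[
H^{\mathrm{all}}_S=H^*_T(V_S,\Q),\qquad H_S=H^*_T(V_S^{\mathrm{ss}},\Q),
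\]
and place $H^j$ in degree $j+\chi_S$, where $\chi_S=a+b-kab$.
These are graded representations of $\mathfrak S_a\times\mathfrak S_b$.

Let $U$ be a vector space with character $\mathbf x$, declared odd if $\sigma=1$ and even if $\sigma=-1$.
Define $U'$ from $\mathbf y$ and $\sigma'$ in the same way.
For a collection $K=(K_{a,b})$ of graded representations, put
\[
K_{a,b}(U,U')=\bigl(K_{a,b}\otimes U^{\otimes a}\otimes U'^{\otimes b}\bigr)_{\mathfrak S_a\times\mathfrak S_b},
\qquad
Z(K)=\sum_{a,b}\ch K_{a,b}(U,U')\,X^{an+bn'}.
\]
Tensor factors are permuted with Koszul signs, $\ch$ is the ordinary character, and $z$ records the degree.

\emph{Step 1: all representations.}
The ring $H^{\mathrm{all}}_S$ is polynomial, with one generator of degree two for each vertex.
Also $X^{an}X^{bn'}=z^{-kab}X^{an+bn'}$.
Hence $Z(H^{\mathrm{all}})$ is the left side of the asserted identity.

\emph{Step 2: factorization by slope.}
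The Harder-Narasimhan strata of $V_S$ are indexed by decompositions $S=S_1\sqcup\dots\sqcup S_m$ with strictly decreasing slopes.
Such a stratum is a vector bundle over $\prod_iV^{\mathrm{ss}}_{S_i}$, and its codimension is $c=k\sum_{i<j}a_ib_j$.
The stratification is $T$-equivariantly perfect (\cite{Kir}), and $\mathfrak S_a\times\mathfrak S_b$ permutes the strata preserving complex orientations.
So $H_S^{\mathrm{all}}$ is the sum of the representations induced from the spaces $\bigotimes_iH_{S_i}$, shifted in degree by
\[
\chi_S+2c-\sum_i\chi_{S_i}=k\sum_{i<j}(a_ib_j-a_jb_i).
\]
This is the power of $z$ produced by multiplying the $X^{a_in+b_in'}$ in the order $i=m,\dots,1$.
Therefore $Z(H^{\mathrm{all}})=\prod_\nu Z(H^\nu)$, where $H^\nu$ is the part of slope $\nu$, including its unit, and $\nu$ increases from left to right.
The slopes $0$ and $1$ give the two outer factors in the statement.

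\emph{Step 3: one slope.}
The Euler form of the quiver is symmetric on dimension vectors of a fixed slope $\nu$.
So \cite[Theorems~A and C]{DMe} apply with zero potential.
For dimension vectors with entries $0$ and $1$, they say that the Hall product induces an isomorphism
\begin{equation}\label{eq:PBW}
\bigoplus_{\{S_1,\dots,S_m\}}\ \bigotimes_iP_{S_i}[w]\ \cong\ \mathrm{gr}\,H_S .
\end{equation}
The sum is over unordered partitions of $S$ into subsets of slope $\nu$, and $\mathrm{gr}$ refers to the perverse filtration.
The space $P_S$ is the first step of this filtration.
It is finite dimensional, being the intersection cohomology of the coarse moduli space when stable representations exist, and zero otherwise.
The class $w$ has degree two and acts by the first Chern class of the determinant line bundle.
In $\mathrm{gr}\,H$, classes supported on disjoint sets $S_i$ and $S_j$ commute up to the sign given by the Euler form, which is $(-1)^{ka_ib_j}$.

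The filtration, the Hall product and the class $w$ are all preserved by relabeling vertices.
Hence \eqref{eq:PBW} is equivariant, and $\mathrm{gr}\,H_S\cong H_S$ as representations.
Evaluating on $(U,U')$, we obtain a free graded commutative algebra on the spaces $P_{a,b}(U,U')[w]$.
To find the signs, write $(a_i,b_i)=j_i(a_0,b_0)$, and let $|U|,|U'|$ be the parities of $U,U'$.
Interchanging two factors gives $-1$ to the power
\[
j_1j_2\bigl(ka_0b_0+a_0|U|+b_0|U'|\bigr).
\]
So the algebra is free supercommutative, with $P_{a,b}(U,U')$ of parity $kab+a|U|+b|U'|$.
Put $\sigma(a,b)=1$ if this parity is odd, and $\sigma(a,b)=-1$ otherwise.
Then
\[
Z(H^\nu)=\prod_{a/(a+b)=\nu}E_r^{\sigma(a,b)}\bigl[\Omega_{a,b}X^{an+bn'}\bigr],\qquad
\Omega_{a,b}=z^{-1}\ch P_{a,b}(U,U').
\]
Schur-Weyl duality gives the stated expansion of $\Omega_{a,b}$.
\end{proof}

To recombine the resulting factors we need the following lemma.
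The case $m=\ell$ is \cite[Lemma~2.1]{Tan2}.
The unimodality argument is older; see \cite{Hai} and \cite[Section~10]{RSW}.

\begin{lemma}\label{lem:divide}
Let $m\mid\ell$, let $\lambda$ be a partition, and put $g=\gcd(|\lambda|,m)$. Then
\[
s_\lambda\bigl[[\ell]_z\bigr]\in[m/g]_{z^g}\cdot\N[z^{\pm1}].
\]
\end{lemma}

\begin{proof}
Put $y=z^2$ and $f(y)=s_\lambda(1,y,\dots,y^{\ell-1})$.
We must show that $h=f\cdot(1-y^g)/(1-y^m)$ lies in $\N[y]$.
If $\zeta^m=1$, multiplication by $\zeta$ permutes the list $1,\zeta,\dots,\zeta^{\ell-1}$, so $f(\zeta)=\zeta^{|\lambda|}f(\zeta)$.
Thus $f(\zeta)=0$ unless $\zeta^g=1$, and $h\in\Z[y]$.

Up to a shift, $f$ is a character of $\mathrm{SL}_2$.
Its coefficients are therefore symmetric about some degree $c$ and weakly increasing up to $c$.
So $(1-y^g)f$ has non-negative coefficients in degrees at most $c$, and hence so does $h$.
Since $h$ is symmetric about $c-(m-g)/2\leq c$, all its coefficients are non-negative.
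\end{proof}

\subsection{From two walls to a scattering diagram}

\begin{definition}
Let $\cC$ be a set of series, each given with a \emph{charge} $n\in N^+$ and each a power series in $X^n$ with constant term $1$.
We say that $\cC$ is \emph{closed under scattering} if the following holds.
Whenever $g,g'\in\cC$ have charges $n,n'$ with $\{n',n\}>0$, we have $gg'=g'hg$, where $h$ is a product of elements of $\cC$ with charges $an+bn'$, $a,b\geq1$, finitely many for each $(a,b)$.
\end{definition}

Below, a \emph{product of elements of $\cC$} means a series that is such a finite product modulo each degree.
The next lemma is a version of the reductions in \cite[Appendix~C]{GHKK} and \cite{DMa}, carried out by reordering words as in \cite{Nak23}.
It holds for arbitrary initial functions on the hyperplanes $e_i^\perp$, and it allows extra central variables.

\begin{lemma}\label{lem:sort}
Suppose that $\cC$ is closed under scattering, and that the initial function on each $e_i^\perp$ is a product of elements of $\cC$ with charges in $\N e_i$.
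Then for each general $\theta\in n^\perp$, the function $g_\theta$ is a product of elements of $\cC$ with charges in $\N n$.
\end{lemma}

\begin{proof}
Work modulo degree greater than $D$, and assume the claim for $D-1$.

First let $\Lambda\subset N$ be a rank two sublattice on which the form is non-zero.
The relation $\{n',n''\}\geq0$ is a total preorder on $\Lambda\cap N^+$.
Consider a finite word in elements of $\cC$ with charges in $\Lambda$, and discard letters of degree greater than $D$.
An \emph{inversion} is a pair of letters, with charge $n'$ on the left and $n''$ on the right, such that $\{n',n''\}<0$.
Its \emph{weight} is $\deg n'+\deg n''$.
A word without inversions is \emph{ordered}.

If a word is not ordered, it has an adjacent inversion $gg'$, say of weight $j$.
Replace it by $g'hg$.
This removes one inversion of weight $j$, and every new inversion has weight greater than $j$.
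So the numbers of inversions of weights $2,\dots,2D$ decrease lexicographically.
Hence every word equals an ordered word.

Now fix $\theta$.
If $\pi(n)=0$, no wall in $n^\perp$ is outgoing and there is nothing to prove.
Otherwise consider $\theta_t=\theta+t\pi(n)$ for $t\geq0$.
For large $t$ this point lies on no outgoing wall in $n^\perp$, so the claim holds there.
As $t$ decreases, the wall function changes only finitely many times.

At such a change, $\Lambda=\theta_t^\perp\cap N$ is larger than $\Z n$.
But $\Lambda\cap\pi(n)^\perp\subset\theta^\perp\cap N=\Z n$.
So $\Lambda$ has rank two, and the form on it is non-zero.
Near $\theta_t$ the diagram is pulled back from the plane $\mathrm{Hom}(\Lambda,\R)$.
For primitive $n'\in\Lambda\cap N^+$, let $g^{\mathrm{in}}_{n'}$ and $g^{\mathrm{out}}_{n'}$ be the functions on the rays in the directions $\pi(n')$ and $-\pi(n')$.
Consistency says that the ordered product of the $g^{\mathrm{out}}_{n'}$ equals the product of the $g^{\mathrm{in}}_{n'}$ in the opposite order.

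By descending induction on $t$, the function $g^{\mathrm{in}}_n$ is a word in $\cC$.
By induction on $D$, every other $g^{\mathrm{in}}_{n'}$ is such a word times a correction in degree $D$.
These corrections are central at our order.
Moving them to the other side changes only the $g^{\mathrm{out}}_{n'}$ with $n'\neq n$.
The remaining word equals an ordered word.
Ordered factorization by rays is unique, so $g^{\mathrm{out}}_n$ is the product of the letters of that word with charge in $\N n$.
\end{proof}

\subsection{The prime power case}

\begin{definition}
An \emph{atom} of charge $n\in N^+$ is a series $E^\sigma_r(v^cX^n)$ with $c\in\Z$, $r\mid d$ and $rn\in N^\circ$.
\end{definition}

\begin{theorem}\label{thm:prime}
If $d$ is a prime power, then every $g_\theta$ is a product of atoms.
All $\tf_{u,Q}$ with $u\in\Nt$ are positive, and their structure constants lie in $\N[v^{\pm1}]$.
\end{theorem}

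\begin{proof}
We show that the atoms are closed under scattering.
Take two atoms with charges $n,n'$ such that $\{n,n'\}\neq0$.
Their levels $r,r'$ divide a prime power, so we may name them so that $r=\ell r'$.
We do not assume which of the two stands on the left, since Proposition~\ref{prop:two} covers both cases.

Put $z=q^{1/r}$.
By \eqref{eq:fusion}, the atom of charge $n$ equals $E_{r'}^\sigma[v^c[\ell]_zX^n]$.
Also $r'\{n',n\}\in\Z$, because $r'n'\in N^\circ$.
So Proposition~\ref{prop:two} applies at level $r'$.
The new factor of charge $an+bn'$ is $E_{r'}^{\sigma''}[\Omega X^{an+bn'}]$, where $\Omega$ is an $\N[v^{\pm1}]$-combination of the $s_\lambda[[\ell]_z]$ with $|\lambda|=a$.

Let $g=\gcd(a,\ell)$.
By Lemma~\ref{lem:divide}, $\Omega\in[\ell/g]_{z^g}\,\N[v^{\pm1}]$.
By \eqref{eq:fusion}, the new factor is then a product of dilogarithms of level $r/g$.
These are atoms, because
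\[
\frac rg\,(an+bn')=\frac ag\,(rn)+\frac{\ell b}{g}\,(r'n')\in N^\circ .
\]
The initial functions are atoms, so Lemma~\ref{lem:sort} proves the first claim.
By \eqref{eq:action}, every broken line then has its coefficients in $\N[v^{\pm1}]$.
The claim about structure constants follows from (T2).
\end{proof}

Positivity also gives a short proof that the chambers of $\scat$ are the quantum cluster charts.

\begin{lemma}\label{lem:chambers}
If $d$ is a prime power and $Q\in\cG$ is generic, then $\fp_{Q_+,Q}=\fq$.
\end{lemma}

\begin{proof}
Write $g_\theta$ as a product of atoms $E_r^\sigma(v^cx^j)$, where $x=X^n$.
Its classical limit multiplies $X^u$ by $f^{\{u,n\}}$, where $f=\prod(1+\sigma x^j)^{\sigma rj}$.
Each factor of $f$ is non-constant and has non-negative coefficients.
Inside a classical chamber $f=1$, so $g_\theta=1$.

On the facet with $n=|c_k|$ we have $f=(1+x)^{d_k}$.
An atom with $j=1$ has $d_k\mid r$.
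Comparing coefficients of $x$ shows that there is exactly one such atom, and that $r=d_k$.
Comparing higher coefficients shows that it has $\sigma=1$ and that there are no other atoms.
So $g_\theta=E_{d_k}(v^cX^{|c_k|})$.

Let $*$ be the anti-automorphism that fixes each $X^n$ and inverts $v$.
The group automorphism $g\mapsto *(g)^{-1}$ sends $E_r(v^cX^n)$ to $E_r(v^{-c}X^n)$.
It fixes the initial functions, so by uniqueness of $\scat$ it fixes $g_\theta$.
Hence $c=0$.
Crossing the facets along the mutation sequence now gives $\fq$.
\end{proof}

\section{Theta functions on the quantum family \texorpdfstring{$\Xfam_q$}{Xq}}\label{sec:family}

Throughout this section we assume \eqref{eq:P}.

\subsection{Splitting the directions}\label{sec:split}

Write $d_i=\ell_i\hat d_i$, where $\hat d_i$ is a power of $p$ and $p\nmid\ell_i$.
Let $\hat N$ have basis $e_{ij}$, for $i\in I$ and $1\leq j\leq\ell_i$.
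Define $\phi:\hat N\to N$ by $e_{ij}\mapsto e_i$, and pull back the form along $\phi$.
Give the direction $(i,j)$ the multiplier $\hat d_i$.
Since
\[
\{e_{i'},e_i\}\hat d_i\in\Z[1/p]\cap\ell_i^{-1}\Z=\Z,
\]
we obtain fixed data to which Theorem~\ref{thm:prime} and Lemma~\ref{lem:chambers} apply.
We mark the objects attached to these data with hats.
The group $W=\prod_i\mathfrak S_{\ell_i}$ acts on $\hat N$ and preserves the form.

Let $\beta$ be the linear function on $\hat N$ with $\beta(e_{ij})=(2j-1-\ell_i)/d_i$.
It vanishes on $W$-invariant vectors.
We extend $\phi$ to a homomorphism of quantum tori by $\phi(X^{\hat n})=q^{\beta(\hat n)}X^{\phi(\hat n)}$.
By \eqref{eq:fusion},
\begin{equation}\label{eq:merge}
\phi\Bigl(\prod_jE_{\hat d_i}(X^{e_{ij}})\Bigr)=E_{d_i}(X^{e_i}).
\end{equation}
Let $\iota:M_\R\to\hat M_\R$ be dual to $\phi$.
We lift a mutation sequence by replacing each mutation at $k$ with the mutations at $(k,1),\dots,(k,\ell_k)$.

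\begin{lemma}\label{lem:lift}
The product $\hat\fq$ of the lifted sequence is $W$-invariant, and $\phi(\hat\fq)=\fq$.
The map $\iota$ sends the interior of $\cG$ into the interior of $\hat\cG$.
\end{lemma}

\begin{proof}
We claim that after each block of mutations,
\[
\phi(\hat c_{ij})=c_i,\qquad \hat c_{ij}=\pm e_{ij}+w_i,
\]
where the sign and the $W$-invariant vector $w_i$ do not depend on $j$.
This holds initially.
Suppose that it holds before the block for $k$.
Then the $\hat c_{kj}$ pair to zero with each other, and they all have the sign $\varepsilon$ of $c_k$.
By \eqref{eq:cvec}, the block negates them.
For $i\neq k$, it adds to $\hat c_{ij}$ the vector
\[
\bigl[\varepsilon\hat d_k\{c_i,c_k\}\bigr]_+\sum_{j'}\hat c_{kj'} .
\]
This vector is $W$-invariant, and its image is $[\varepsilon d_k\{c_i,c_k\}]_+c_k$.
This proves the claim, and with it the statement about $\iota$.

The block contributes the commuting factors $E_{\hat d_k}(X^{|\hat c_{kj}|})^\varepsilon$ to $\hat\fq$, and $W$ permutes them.
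The numbers $\beta(|\hat c_{kj}|)$ are the numbers $\beta(e_{kj})$ in some order.
So by \eqref{eq:fusion} the product of these factors maps to $E_{d_k}(X^{|c_k|})^\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:slice}
For generic $Q,Q'\in M_\R$ we have $\fp_{Q,Q'}=\phi(\hat\fp_{\iota Q,\iota Q'})$. Consequently:
\begin{enumerate}
\item every $g_\theta$ is a product of series $E_r^\sigma(v^cX^n)$ with $r\{N,n\}\subset\Z$;
\item $\fp_{Q_+,Q}=\fq$ for generic $Q\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo a fixed degree.
Pull $\hat\scat$ back along $\theta\mapsto\iota\theta+\xi$, with $\xi$ generic, and apply $\phi$ to its functions.
This affine map is transverse to all walls, since $\phi(\hat N^+)\subset N^+$.
We obtain a consistent diagram with affine walls.
Letting $\xi$ tend to zero along a ray gives its asymptotic diagram, whose path-ordered products are the $\phi(\hat\fp_{\iota Q,\iota Q'})$.

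The walls of the asymptotic diagram have supports $\iota^{-1}(\hat{\mathfrak d})$.
Since $\hat\pi(\hat n)=\iota\pi(\phi\hat n)$, outgoing walls give outgoing walls.
By \eqref{eq:merge}, the initial walls merge into the initial walls of $\scat$.
By uniqueness, the asymptotic diagram is equivalent to $\scat$.

For (1), take $Q$ and $Q'$ close to $\theta$ and on opposite sides of it, with $Q-Q'$ in the positive chamber.
The lifted path crosses each wall from its positive side.
So $g_\theta$ is a product of images of atoms, and these have the stated form.
Statement (2) follows from Lemmas~\ref{lem:chambers} and \ref{lem:lift}.
\end{proof}

\subsection{Global functions}

The family $\Xfam_q$ is glued from quantum tori over $R[v^{\pm1}]$ with monomials $\widetilde X^n_\cG$, $n\in N$.
Its ring of global functions $\cO(\Xfam_q)$ is the intersection of these tori in their common skew field.
Let $\rho$ be the substitution $X^n\mapsto\bt^nX^n$.
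The separation formula of \cite[Proposition~3.13]{CFM} states that
\[
\widetilde X^n_\cG=\bt^{-n}\rho(X^n_\cG).
\]
Accordingly, we define the theta functions of the family by $\widetilde\tf_n=\bt^{-n}\rho(\tf_{n,Q_+})$ for $n\in N$.
Let $\Theta$ be the set of $n\in N$ whose classical theta function is a Laurent polynomial in one cluster chart.
It is then a Laurent polynomial in all of them, by \cite[Proposition~7.1]{GHKK}.

\begin{theorem}\label{thm:family}
Assume \eqref{eq:P}.
\begin{enumerate}
\item Each $\widetilde\tf_n$ has coefficients in $\N[v^{\pm1}][\bt]$ in every cluster chart. The structure constants also lie in $\N[v^{\pm1}][\bt]$.
\item The $\widetilde\tf_n$ with $n\in\Theta$ form a basis of an $R[v^{\pm1}]$-subalgebra of $\cO(\Xfam_q)$.
At $v=1$ they become the classical theta functions of $\Xfam$.
At $\bt=0$ they multiply by the rule $\widetilde\tf_n\widetilde\tf_{n'}=q^{\{n,n'\}}\widetilde\tf_{n+n'}$.
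\item If the classical theta functions indexed by $\Theta$ span $\cO(\Xfam)$ over $R$, then $\cO(\Xfam_q)/(v-1)\cong\cO(\Xfam)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All exponents on a broken line for $n\in N$ lie in $N$.
By Lemma~\ref{lem:slice}(1) and \eqref{eq:action}, it follows that
\[
\tf_{n,Q}=\sum_{n'\in N^+\cup\{0\}}a_{n'}X^{n+n'},\qquad a_0=1,\quad a_{n'}\in\N[v^{\pm1}].
\]
For $Q\in\cG$, combining (T1), Lemma~\ref{lem:slice}(2) and \eqref{eq:chart} gives
\[
\widetilde\tf_n=\sum_{n'}a_{n'}\,\bt^{n'}\widetilde X_\cG^{\,n+n'}.
\]
By (T2),
\[
\widetilde\tf_{n_1}\widetilde\tf_{n_2}=\sum_{n'\in N^+\cup\{0\}}\alpha_{n'}\,\bt^{n'}\,\widetilde\tf_{n_1+n_2+n'},
\qquad\alpha_0=q^{\{n_1,n_2\}},\quad\alpha_{n'}\in\N[v^{\pm1}].
\]
This proves (1) and the product rule at $\bt=0$.

At $v=1$ the broken lines become the classical ones, and a non-zero element of $\N[v^{\pm1}]$ does not vanish there.
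So $\widetilde\tf_n$ has the same support as its classical limit in every chart.
For $n\in\Theta$ it is therefore a global function.
For $n_1,n_2\in\Theta$ the product above is a Laurent polynomial, and no cancellation occurs in its expansion.
Hence only finitely many theta functions appear, and each is a Laurent polynomial.
The $\widetilde\tf_n$ are linearly independent because their leading monomials are distinct.
This proves (2).

Setting $v=1$ in each chart defines a map $\cO(\Xfam_q)\to\cO(\Xfam)$, by \cite[Corollary~3.9]{CFM}.
An element of its kernel is divisible by $v-1$ in every torus, and so in their intersection.
Under the hypothesis of (3), the map is onto by (2).
\end{proof}

\section{Positivity for the Berenstein-Zelevinsky quantization}\label{sec:BZ}

\subsection{Cluster variables}

The pairing of $f_i$ with a wall need not lie in $\Z[1/p]$, so Lemma~\ref{lem:slice}(1) does not make the broken lines of a cluster variable positive.
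We use the $W$-symmetry instead.

\begin{theorem}\label{thm:Laurent}
Take a compatible pair, with any number of frozen variables, whose principal part is connected and satisfies \eqref{eq:P}.
Then every quantum cluster monomial has coefficients in $\N[q_{\mathrm{BZ}}^{\pm1/2}]$ in every cluster.
\end{theorem}

\begin{proof}
Condition \eqref{eq:P} does not depend on the seed, and products of positive elements are positive.
So it suffices to expand an initial variable in an arbitrary cluster.
By Section~\ref{sec:mut}, we must show that the series $F_i$ of \eqref{eq:F} is positive.

We have $F_i=\fq\,\tau(\fq)^{-1}$, where the automorphism $\tau$ multiplies $X^{e_i}$ by $q^{2/d_i}$ and fixes the other generators.
For the split data of Section~\ref{sec:split}, we have in the same way $\hat F_{i1}=\hat\fq\,\hat\tau(\hat\fq)^{-1}$, where $\hat\tau$ multiplies $X^{e_{i1}}$ by $q^{2\ell_i/d_i}$.

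Put $z=q^{1/d_i}$ and $\ell=\ell_i$.
Both $\tau\phi$ and $\phi\hat\tau$ send $X^{e_{i1}},\dots,X^{e_{i\ell}}$ to multiples of $X^{e_i}$.
The scalars are
\[
\bigl(z^{3-\ell},z^{5-\ell},\dots,z^{\ell+1}\bigr)
\qquad\text{and}\qquad
\bigl(z^{\ell+1},z^{3-\ell},\dots,z^{\ell-1}\bigr),
\]
respectively.
The two maps agree on all other generators, so they differ by a cyclic permutation in $W$.
By Lemma~\ref{lem:lift}, $\phi\hat\tau(\hat\fq)=\tau\phi(\hat\fq)=\tau(\fq)$.
Therefore $F_i=\phi(\hat F_{i1})$.

By \eqref{eq:initial}, (T1) and Lemma~\ref{lem:chambers}, the series $\hat F_{i1}X^{\hat f_{i1}}$ is a theta function of the split data with basepoint in $\hat\cG$.
It is positive by Theorem~\ref{thm:prime}, and $\phi$ preserves positivity.
\end{proof}

For a disconnected principal part, the theorem applies to each component separately, and the prime may vary with the component.

\subsection{Theta functions for an integral form}

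\begin{prop}\label{prop:integral}
Suppose that $\{N,N\}\subset\Z$ and that $d_1\mid d_2\mid\dots\mid d_{|I|}$.
Then the conclusions of Theorem~\ref{thm:prime} hold.
\end{prop}

\begin{proof}
Let $\mathbf x_i$ be a sum of $d_i$ new central variables, and replace the initial function on $e_i^\perp$ by $E_1[\mathbf x_iX^{e_i}]$.
Let $\cC$ consist of the series
\[
E_1^\sigma\Bigl[v^c\prod_is_{\lambda^i}[\mathbf x_i]\,X^n\Bigr],\qquad |\lambda^i|=n_i .
\]
Products and plethysms of Schur functions are Schur positive.
So $\cC$ is closed under scattering, by Proposition~\ref{prop:two} with $r=1$.
Apply Lemma~\ref{lem:sort}, and then specialize $\mathbf x_i$ to $[d_i]_{q^{1/d_i}}$.
By \eqref{eq:fusion} and uniqueness, the specialized diagram is $\scat$.

It remains to write a specialized element of $\cC$ as a product of atoms.
We absorb the Schur factors in the order $i=1,2,\dots$.
Suppose that the factors with index less than $i$ have been absorbed, and that the current level $r$ satisfies $r\mid d_i$ and $d_j\mid rn_j$ for all $j<i$.
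This holds at the start, with $r=1$.
Apply Lemma~\ref{lem:divide} with $\ell=d_i$ and $m=d_i/r$, so that $g=\gcd(n_i,m)$.
By \eqref{eq:fusion}, we can trade the $i$th Schur factor for an element of $\N[v^{\pm1}]$ while raising the level to $r'=d_i/g$.
Then $r\mid r'\mid d_i$ and $d_i\mid r'n_i$, so the induction continues.
The final level $r$ satisfies $rn\in N^\circ$.
Positivity now follows from \eqref{eq:action} and (T2).
\end{proof}

\section{Non-positivity for theta functions}\label{sec:negative}

The obstruction below comes from the same wall as in \cite{CFM} and \cite{Nak22}.
We choose a theta function for which it is visible in the initial cluster, whatever the multipliers are.

\begin{prop}\label{prop:negative}
Suppose that $w=\{e_2,e_1\}>0$, and that neither of $d_1,d_2$ divides the other.
Put $\delta=\lcm(d_1,d_2)$.
Let $u\in\Nt$ satisfy
\[
\{u,e_1+e_2\}=-1/\delta,\qquad\{u,e_2\}>w .
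\]
Then the coefficient of $X^{u+e_1+e_2}$ in $\tf_{u,Q_+}$ is not in $\N[v^{\pm1}]$.
Such a $u$ exists in $M^\circ$.
\end{prop}

\begin{proof}
For existence, use $\frac1{d_1}\Z+\frac1{d_2}\Z=\frac1\delta\Z$, and then add a large multiple of $e_2^*-e_1^*$.

Write $\langle x\rangle=q^{-x}-q^x$.
Only the walls with normals $e_1$, $e_2$ and $e_1+e_2$ can contribute.
The last of these is the half of $(e_1+e_2)^\perp$ on which $e_2$ is non-negative.
The commutator of the two initial functions shows that its function is
\[
1+\frac{\langle w\rangle}{\langle1/d_1\rangle\langle1/d_2\rangle}X^{e_1+e_2}+\cdots .
\]
Follow a contributing broken line backwards from $Q_+$.
Each of its exponents pairs with $e_2$ to at least $\{u,e_2\}-w>0$, so it never meets $e_2^\perp$.
It must therefore bend exactly once, on the third wall.
It does reach that wall, because $\{u+e_1+e_2,e_1+e_2\}<0$.
So there is exactly one contribution, and it equals
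\[
\frac{\langle w\rangle\langle1/\delta\rangle}{\langle1/d_1\rangle\langle1/d_2\rangle}.
\]
Since $w\geq1/\gcd(d_1,d_2)$, each of $w$, $1/d_1$ and $1/d_2$ exceeds $1/\delta$.
The coefficient is thus a power of $v$ times $1-q^{2/\delta}+(\text{higher powers of }v)$.
\end{proof}

For $(d_1,d_2)=(2,3)$ and $w=1$, this is the polynomial $v^{-2}-1+v^2$ of \cite{LLRZ} and \cite{CFM}.

\begin{cor}\label{cor:sharp}
\begin{enumerate}
\item If $\epsilon$ is connected and the $d_i$ are not totally ordered by divisibility, then the quantum theta basis of $\cA$ is not positive.
\item Let $\delta$ be a positive integer that is not a prime power.
There are rank two data with $d=\delta$ whose quantum theta basis for $\cA$ is not positive.
There are also rank three data, whose form has denominator $\delta$, for which some theta function of $\Xfam_q$ is not positive.
\end{enumerate}
\end{cor}

\begin{proof}
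(1) Let $d_i$ and $d_j$ be incomparable.
By Proposition~\ref{prop:negative}, it suffices to find a seed in which $i$ and $j$ are adjacent.
Take a shortest path $i=i_0,i_1,\dots,i_s=j$ in the underlying graph, with $s\geq2$.
It has no chords.
Mutating at $i_0$ if necessary, we may assume that its first two arrows point the same way.
Mutation at $i_1$ then joins $i_0$ to $i_2$ and keeps the rest of the path.
This shortens the distance from $i$ to $j$, and we repeat.

(2) Write $\delta=ab$ with $a,b>1$ coprime.
In rank two, take $(d_1,d_2)=(a,b)$ and $\{e_2,e_1\}=1$.
For rank three, choose $u\in M^\circ$ as in Proposition~\ref{prop:negative}.
Add a direction with $d_3=\delta$ and $\{e_3,e_i\}=\{u,e_i\}$ for $i=1,2$.
The exchange matrix is integral, and the form has denominator $\delta$.
Proposition~\ref{prop:negative}, with $e_3$ in place of $u$, shows that $\widetilde\tf_{e_3}$ is not positive.
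\end{proof}

\end{document}
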